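\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\renewcommand{\epsilon}{\varepsilon}

\title{A joint local limit theorem with application to\\ subgraph counts in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the binomial random graph, or random uniform hypergraph, with $N$ vertices and edge probability $p\le 1/2$. Let $X$ be the vector that lists the number of copies in $G$ of every connected graph with at most $k$ vertices. We prove an asymptotic formula for the probability that $X$ equals a given integer vector. The formula holds whenever $p$ is a polylogarithmic factor away from the finitely many appearance thresholds, and it reaches far into the tails. As applications we determine the law of $X$ in total variation and enumerate sparse graphs with prescribed subgraph counts. This answers a question of Gilmer and Kopparty at these densities, and extends a theorem of Sah, Sawhney and Zhu for constant $p$.
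\end{abstract}

\section{Introduction}\label{sec:1}

Let $k\ge r\ge2$ be fixed integers. In this paper a \emph{graph} is an $r$-uniform hypergraph; the results are new already for $r=2$. A graph is \emph{connected} if any two of its vertices are joined by a chain of edges in which consecutive edges intersect. Let $K_N$ be the complete graph on $N$ labelled vertices, and let $G=G(N,p)$ contain each edge of $K_N$ independently with probability $p$. For a graph $F$ with $v_F$ vertices and $e_F$ edges, let $X_F$ be the number of copies of $F$ in $G$. Let $\cF$ consist of one graph from each isomorphism class of connected graphs with at least one edge and at most $k$ vertices, and let $X:=(X_F)_{F\in\cF}$. Our goal is an asymptotic formula for $\Pr(X=x)$ that remains valid when $p$ tends to $0$.

The reason for studying $X$ is that it determines every statistic of the $k$-vertex subgraphs of $G$. Indeed, suppose that $J$ is the disjoint union of $J_1$ and $J_2$. Then $X_{J_1}X_{J_2}$ is a positive multiple of $X_J$, plus a linear combination of counts of graphs with fewer vertices and no more edges than $J$. By induction, the count of any graph $J$ with at most $k$ vertices is a polynomial in the counts $X_F$ with $F\in\cF$ and $e_F\le e_J$. By inclusion--exclusion, $X$ also determines the induced counts and the counts in the complement of $G$. So we lose nothing by assuming that $p\le1/2$.

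On a coarse scale these variables are well understood. Ruci\'nski~\cite{Ru} determined when $X_F$ is asymptotically normal, and Janson~\cite{J} proved joint limit theorems. Vu~\cite{Vu} studied sub-Gaussian tails of $X_F$. For complete and complete bipartite graphs in a range of sparse densities, Wolfovitz~\cite{W} proved such tails for deviations of between $8\ln N$ and $N^c$ standard deviations. None of these results gives the probability of an individual value. Gilmer and Kopparty~\cite{GK} raised that question for a single count, and also asked about the joint distribution of several connected counts. We consider the following form of their question.

\begin{problem}\label{problem}
Given $p=p(N)$, find the asymptotics of $\Pr(X=x)$ for the integer vectors $x$ that carry the distribution of $X$.
\end{problem}

The answer is expressed through Janson's graph factors. For a subgraph $T$ of $K_N$ let $\chi_T:=\prod_{e\in T}(\one[e\in G]-p)$. For $F\in\cF$ let $\gamma_F:=\sum_T\chi_T$, where $T$ runs over the copies of $F$ in $K_N$. Then $\gamma_F$ has mean $0$, and its variance $\sigma_F^2$ is $(p(1-p))^{e_F}$ times the number of these copies. Expanding the products and using the polynomial identities above, we get
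\begin{equation}\label{eq:Q}
\gamma_F=X_F-Q_F(X).
\end{equation}
Here $Q_F$ is an explicit polynomial, with coefficients depending on $N$ and $p$, which involves only the counts of graphs with fewer edges than $F$. For a vector $x$ indexed by $\cF$ define
\[
z_F(x):=\frac{x_F-Q_F(x)}{\sigma_F}.
\]

Given a set $\cA\subseteq\cF$, let $z(x):=(z_F(x))_{F\in\cA}$, and let $\cL$ be the set of integer vectors indexed by $\cF$ that vanish outside $\cA$. Let $g=(g_F)_{F\in\cA}$ be a vector of independent standard normal variables. Define a random vector $\widetilde X\in\cL$ by going through $\cA$ in order of increasing number of edges and letting
\[
\widetilde X_F:=\text{the integer nearest to }Q_F(\widetilde X)+\sigma_Fg_F .
\]
Write $\varphi$ for the standard normal density, $|\cdot|$ for the Euclidean norm and $1\pm\delta$ for a number in $[1-\delta,1+\delta]$. Our main result has the following consequence.

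\begin{theorem}\label{thm:app}
Let $0\le\alpha<r$ be a constant that differs from $v_F/e_F$ for every $F\in\cF$, and let $p=N^{-\alpha+o(1)}$ with $p\le1/2$. Let $\cA$ be the set of all $F\in\cF$ such that $v_J>\alpha e_J$ for every connected subgraph $J$ of $F$. There is a constant $c_1=c_1(k,r,\alpha)>0$ such that the following holds for large $N$.
\begin{itemize}
\item[(a)] The total variation distance between $X$ and $\widetilde X$ is at most $N^{-c_1}$. Moreover, for every $\cS\subseteq\cL$,
\[
|\Pr(X\in\cS)-\Pr(\widetilde X\in\cS)|\le N^{-c_1}\Pr(\widetilde X\in\cS)+e^{-N^{c_1}}.
\]
\item[(b)] Suppose that $m:=p\binom Nr$ is an integer. Let $x\in\cL$ prescribe $m$ edges and satisfy $|z(x)|\le N^{c_1}$. Then the number of subgraphs of $K_N$ on $N$ vertices whose vector of counts is $x$ equals
\[
(1\pm N^{-c_1})\binom{\binom Nr}{m}\prod_{F\in\cA,\ e_F\ge2}\frac{\varphi(z_F(x))}{\sigma_F}.
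\]
In particular, such a graph exists.
\end{itemize}
\end{theorem}

Suppose that $r=2$. For constant $p$, a local limit theorem was proved for triangles by Gilmer and Kopparty~\cite{GK}, for cliques by Berkowitz~\cite{B} and for connected graphs by Sah and Sawhney~\cite{SS}. The closest earlier work is that of Sah, Sawhney and Zhu~\cite{SSZ}, who solved Problem~\ref{problem} for constant $p$. For $p$ tending to $0$, local limit theorems were proved for the triangle count by R\"ollin and Ross~\cite{RR} and by Ara\'ujo and Mattos~\cite{AM}, and recently for a single clique count by Cohen Antonir, Hoshen and Zhukovskii~\cite{CHZ}.

Theorem~\ref{thm:app} treats all counts simultaneously, for all but finitely many exponents $\alpha$ and for every uniformity. Part~(a) gives in particular the law of $X_J$, in total variation, for every graph $J$ with at most $k$ vertices, connected or not. Part~(b) is the corresponding local limit theorem for the uniform random graph with $m$ edges. Its error is relative even at polynomially many standard deviations from the centre, the scale on which~\cite{W} bounds the tails of one count.

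\subsection{Main result}

For a graph $J$ let $\Psi(J):=N^{v_J}p^{e_J}$. For $F\in\cF$ let $\Phi(F)$ be the minimum of $\Psi(J)$ over the connected subgraphs $J$ of $F$ that have an edge. Given $\Lambda>1$, call $F$ \emph{abundant} if $\Phi(F)\ge\Lambda$ and \emph{rare} if $\Phi(F)\le1/\Lambda$. From now on $\cA$ is the set of abundant graphs. Below, $N_0$ and $C$ are large constants that depend only on $k$ and $r$.

\begin{definition}\label{def}
The triple $(N,p,\Lambda)$ is \emph{separated} if it has the following properties.
\begin{itemize}
\item[(P1)] $0<p\le1/2$ and $N\ge N_0$;
\item[(P2)] $\Lambda\ge\ln^CN$;
\item[(P3)] every $F\in\cF$ is abundant or rare.
\end{itemize}
\end{definition}

Only (P3) needs comment. The appearance threshold of $F$ is the density at which $\Phi(F)=1$. Hence (P3) holds with $\Lambda=\ln^CN$ unless $p$ is within a polylogarithmic factor of one of finitely many thresholds. At a threshold some counts have Poisson rather than normal limits, so a restriction of this kind is needed. We do not treat the excluded windows.

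\begin{theorem}[Main result]\label{thm:main}
There is a constant $c=c(k,r)>0$ such that if $(N,p,\Lambda)$ is separated, then for every $x\in\cL$ with $|z(x)|\le\Lambda^c$,
\[
\Pr(X=x)=(1\pm\Lambda^{-c})\prod_{F\in\cA}\frac{\varphi(z_F(x))}{\sigma_F}.
\]
\end{theorem}

As an example take $r=2$, $k=3$ and $N^{-1}\ln^CN\le p\le1/2$. Let $X_1,X_2,X_3$ count edges, paths of length two and triangles. All three graphs are abundant for $\Lambda=\min\{N^2p,(Np)^3\}$, and
\begin{align*}
\gamma_1&=X_1-\tbinom N2p, & \sigma_1^2&=\tbinom N2p(1-p),\\
\gamma_2&=X_2-2(N-2)pX_1+3\tbinom N3p^2, & \sigma_2^2&=3\tbinom N3p^2(1-p)^2,\\
\gamma_3&=X_3-pX_2+(N-2)p^2X_1-\tbinom N3p^3, & \sigma_3^2&=\tbinom N3p^3(1-p)^3.
\end{align*}
The theorem says that, point by point, these three variables behave as independent normal variables. From $k=4$ on, the polynomials $Q_F$ are not all linear.

The form of the limit law, and Fourier inversion in the coordinates~\eqref{eq:Q}, follow~\cite{SSZ}. Bounding characteristic functions by decoupling and Taylor expansion is the method of~\cite{GK,B,SS}. Isolating the largest graph with a significant coefficient goes back to Kolaitis and Kopparty~\cite{KK}, and the use of cumulants for moderate deviations is classical~\cite{SaS}.

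Two difficulties are specific to sparse graphs. First, hypercontractive estimates deteriorate as $p$ tends to $0$. We obtain $G$ by thinning a denser random graph, which is one round of the procedure iterated in~\cite{W}, and we choose the edges to decouple after seeing that graph. Second, the counts of rare graphs enter the polynomials $Q_F$, and a rare graph may appear with probability far larger than $\Pr(X=x)$. We therefore keep the event that none appears inside the Fourier transform.

We have not optimized $c$. Near the centre of the distribution, the earlier results have better error terms where they apply.

\subsection{Probabilistic tools}

We use four standard facts.

\emph{Janson's inequality}~\cite[Theorem~2.14]{JLR}. Let $Y$ count the members of a family of edge sets that are contained in a binomial random graph, and let $\mu=\E Y$. Let $\overline\Delta$ be the expected number of ordered pairs of intersecting members, possibly equal, that are both contained in it. Then $\Pr(Y\le\mu/2)\le\exp(-\mu^2/(8\overline\Delta))$.

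\emph{Bonami's inequality}~\cite[Theorem~9.21]{OD}. A polynomial $f$ of degree at most $\ell$ in independent uniform signs satisfies $\|f\|_q\le(q-1)^{\ell/2}\|f\|_2$ for every $q\ge2$.

\emph{Decoupling.} Let $f$ be a real function of independent variables $\omega_0,\dots,\omega_j$, and let $\omega_1',\dots,\omega_j'$ be independent copies of $\omega_1,\dots,\omega_j$. Let $\Delta f$ be the sum, over $I\subseteq\{1,\dots,j\}$, of $(-1)^{|I|}$ times the value of $f$ with $\omega_i$ replaced by $\omega_i'$ for all $i\in I$. If the event $\cE$ depends only on $\omega_0$, then $j$ applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:dec}
|\E(\one_\cE\,e^{\ii f})|^{2^j}\le\E e^{\ii\Delta f}.
\end{equation}

\emph{Cumulants} (see~\cite[Section~6.1]{JLR}). The joint cumulant of bounded random variables is
\begin{equation}\label{eq:cum}
\kappa(Y_1,\dots,Y_j):=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}\E\prod_{i\in I}Y_i,
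\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,j\}$. It is multilinear, and it vanishes if the variables split into two nonempty families that are independent of each other. The $j$th derivative of $\ln\E e^{sY}$ at $s=0$ is $\kappa(Y,\dots,Y)$.

\subsection{Structure of the paper}

Section~\ref{sec:2} deduces Theorem~\ref{thm:main} from two Fourier estimates, which are collected in Lemma~\ref{lemma}. Section~\ref{sec:3} proves these estimates, and Section~\ref{sec:4} contains the proof of Theorem~\ref{thm:app}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:2}

Let $(N,p,\Lambda)$ be separated. Implicit constants depend only on $k$ and $r$. If the single edge is rare, then $\cA$ is empty and $\Pr(X=0)\ge1-1/\Lambda$, as required. So assume that it is abundant. Then $d:=|\cA|\ge1$ and $\Lambda\le N^k$. For $F\in\cA$ we have $\sigma_F^2=\Theta(\Psi(F))$, and hence $\Omega(\sqrt\Lambda)\le\sigma_F\le N^k$.

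Let $\ell:=\binom kr$, the largest number of edges of a graph in $\cF$. Define
\[
a:=\frac1{k(\ell+8)},\qquad \lambda:=\Lambda^c,\qquad U:=\lambda^{6k/a^\ell},\qquad \epsilon:=\Lambda^{-1/(8k)}.
\]
Choose $c$ so small that
\begin{equation}\label{eq:U}
U^{4k+7+|\cF|}\le\Lambda^{1/(24k)},
\end{equation}
and take $C:=1/c$, so that $\lambda\ge\ln N$. By (P1), every fixed positive power of $\Lambda$ is large.

Call a rare graph \emph{minimal} if all its proper connected subgraphs with an edge are abundant. Every rare graph contains a minimal one. If $M$ is minimal, then
\begin{equation}\label{eq:min}
\Psi(M)\le1/\Lambda,\qquad\text{and}\qquad\Psi(J)\ge1\ \text{ for every proper subgraph $J$ of $M$}.
\end{equation}
Let $\cE$ be the event that $G$ contains no minimal rare graph, that is, the event $X\in\cL$. For a subgraph $S$ of $K_N$, let $\E_S$ denote expectation conditioned on $G$ containing the edges of $S$.

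Let $Z:=z(X)=(\gamma_F/\sigma_F)_{F\in\cA}$. Fix $x\in\cL$ such that $z:=z(x)$ satisfies $|z|\le\lambda$, and let $\varphi_d(z):=\prod_{F\in\cA}\varphi(z_F)$. For complex vectors write $t\cdot t':=\sum_Ft_Ft'_F$, and let
\[
\rho(t):=(2\pi\lambda^2)^{-d/2}\exp(-t\cdot t/(2\lambda^2)).
\]
For $u,w\in\R^d$ define
\begin{equation}\label{eq:h}
h_u(w):=e^{\ii u\cdot(w-z)-\lambda^2|w-z|^2/2}=\int_{\R^d}\rho(t-u)\,e^{\ii t\cdot(w-z)}\,dt.
\end{equation}
Since $U\ge\lambda^6$ and $\varphi_d(z)=\Omega(e^{-\lambda^2/2})$, we have
\begin{equation}\label{eq:small}
\int_{\|t\|_\infty\ge U}\rho(t)\,dt\le e^{-\lambda^3}
\qquad\text{and}\qquad
e^{-\lambda^3/2}=O(\epsilon\,\varphi_d(z)).
\end{equation}

\begin{lemma}\label{lemma}
Under these assumptions the following two statements hold.
\begin{itemize}
\item If $S$ is a subgraph of $K_N$ with at most $k$ vertices, possibly none, and $\|u\|_\infty\le2U$, then
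\[
\E_Sh_u(Z)=\E h_u(g)+O(\epsilon\,\varphi_d(z)).
\]
\item If $\|u\|_\infty\ge U$ and $|u_F|\le4\sigma_F$ for all $F\in\cA$, then
\[
|\E(\one_\cE\,e^{\ii u\cdot Z})|\le e^{-\lambda^3}.
\]
\end{itemize}
\end{lemma}

We now deduce the theorem. Let $\cB:=\prod_{F\in\cA}[-\pi\sigma_F,\pi\sigma_F]$. Suppose that $\cE$ holds and $X\ne x$. Choose $F$ with $X_F\ne x_F$ and with as few edges as possible. Then $F\in\cA$, and $Q_F(X)=Q_F(x)$. Thus $\sigma_F(Z_F-z_F)=X_F-x_F$ is a nonzero integer, and the integral of $h_u(Z)$ over $u\in\cB$ vanishes. If instead $X=x$, then $\cE$ holds and $h_u(Z)=1$ for all $u$. Therefore
\begin{equation}\label{eq:inv}
\Pr(X=x)\prod_{F\in\cA}\sigma_F=(2\pi)^{-d}\int_\cB\E(\one_\cE\,h_u(Z))\,du.
\end{equation}
By~\eqref{eq:U} we have $U\le\sigma_F/2$ for all $F\in\cA$. In particular, $\cB$ contains the cube $\|u\|_\infty\le2U$.

Suppose that $u\in\cB$ lies outside this cube. Then every $t$ with $\|t-u\|_\infty\le U$ satisfies the hypotheses of the second statement of the lemma. So~\eqref{eq:h} and~\eqref{eq:small} give $|\E(\one_\cE h_u(Z))|\le2e^{-\lambda^3}$. The volume of $\cB$ is $e^{O(\ln N)}\le e^{O(\lambda)}$. Hence these $u$ contribute $O(\epsilon\varphi_d(z))$ to~\eqref{eq:inv}.

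Suppose next that $\|u\|_\infty\le2U$. As $|z|\le\lambda$, a Gaussian integral gives
\[
\E h_0(g)=(1+\lambda^2)^{-d/2}\exp\Big(-\frac{\lambda^2|z|^2}{2(1+\lambda^2)}\Big)=O(\varphi_d(z)).
\]
Let $S$ run over the copies of minimal rare graphs in $K_N$. Using $|h_u|=h_0$, the first statement of the lemma and~\eqref{eq:min}, we get
\[
|\E h_u(Z)-\E(\one_\cE\,h_u(Z))|\le\sum_S\Pr(S\subseteq G)\,\E_Sh_0(Z)=O(\varphi_d(z)/\Lambda).
\]
The first statement, now with $S$ empty, yields $\E(\one_\cE h_u(Z))=\E h_u(g)+O(\epsilon\varphi_d(z))$.

Finally, by~\eqref{eq:h},
\[
\E h_u(g)=\int_{\R^d}\rho(t-u)\,e^{-\ii t\cdot z-|t|^2/2}\,dt.
\]
The integral of this over all $u\in\R^d$ is $(2\pi)^d\varphi_d(z)$. The range $\|u\|_\infty>2U$ contributes only $O(e^{-\lambda^3})$, because there $\|t\|_\infty>U$ or $\|t-u\|_\infty>U$. Altogether, the right-hand side of~\eqref{eq:inv} equals $(1+O(U^d\epsilon))\varphi_d(z)$. By~\eqref{eq:U} we have $U^d\epsilon\le1/U\le\lambda^{-2}$, and the theorem follows.

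\section{Proof of Lemma~\ref{lemma}}\label{sec:3}

We keep the notation of Section~\ref{sec:2}. The first statement rests on a bound for cumulants. The second uses a moment bound obtained along the way.

\subsection{First statement}

Fix $S$, and let $\kappa_S$ denote cumulants with respect to $\E_S$.

\begin{proposition}\label{prop:cum}
There is a constant $C_1$ such that for all $j\ge1$ and all $F_1,\dots,F_j\in\cA$,
\[
\big|\kappa_S(Z_{F_1},\dots,Z_{F_j})-\one[j=2\text{ and }F_1=F_2]\big|\le\big(C_1j^{k+1}\Lambda^{-1/(6k)}\big)^j .
\]
\end{proposition}

\begin{proof}
By multilinearity, $\kappa_S(\gamma_{F_1},\dots,\gamma_{F_j})$ is the sum of $\kappa_S(\chi_{T_1},\dots,\chi_{T_j})$ over all tuples in which $T_i$ is a copy of $F_i$. For such a tuple let $W:=S\cup T_1\cup\dots\cup T_j$. Every moment of $\one[e\in G]-p$ of positive order is at most $p$ in absolute value when $e\notin S$. So~\eqref{eq:cum} gives
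\begin{equation}\label{eq:term}
|\kappa_S(\chi_{T_1},\dots,\chi_{T_j})|\le j^jp^{e_W-e_S}.
\end{equation}
If some edge outside $S$ lies in exactly one $T_i$, then every product in~\eqref{eq:cum} vanishes. We may therefore assume that every edge of $W$ outside $S$ lies in at least two of the $T_i$. The same then holds for every vertex of $W$ outside $S$.

Call a vertex \emph{special} if it lies in $S$ or in at least three of the $T_i$. Suppose that some $T_i$, say $T_1$, has no special vertex. Each edge of $T_1$ then lies in exactly one other $T_i$, and intersecting edges have the same index $i$. Since $T_1$ is connected, it is contained in one other copy, say $T_2$. If $T_2\ne T_1$, then the connected graph $T_2$ has an edge outside $T_1$ that contains a vertex of $T_1$. This edge is not in $S$, so it lies in a third copy, and the vertex is special. This contradiction shows that $T_1=T_2$, and that $T_1$ is vertex-disjoint from $S$ and from the other $T_i$.

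For $j\ge3$ such a tuple contributes nothing, by independence. For $j=2$ these tuples contribute $(1-O(1/N))\sigma_{F_1}^2$ in total if $F_1=F_2$, and do not occur otherwise. As $1/N\le\Lambda^{-1/k}$, this accounts for the indicator in the statement.

It remains to consider tuples in which every $T_i$ has a special vertex. We claim that for these,
\begin{equation}\label{eq:key}
\frac{\Psi(W)}{\Psi(S)}\le\Lambda^{-j/(6k)}\prod_{i=1}^j\Psi(F_i)^{1/2}.
\end{equation}
Give each vertex the weight $\ln N-k^{-1}\ln\Lambda\ge0$ and each edge the weight $\ln p$. Let $w(\cdot)$ denote the total weight of a set of vertices and edges. Every subgraph of an abundant graph has nonnegative weight, because each of its components does.

Let $D$ have minimum weight among the graphs with $S\subseteq D\subseteq W$. For every subgraph $J$ of $W$ we then have
\[
w(J\setminus D)=w(J\cup D)-w(D)\ge0.
\]
Let $W_l$ be the subgraph formed by the vertices and edges that lie in at least $l$ of the $T_i$. Then $W_1\setminus D=W_2\setminus D=W\setminus D$. Consequently,
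\begin{align*}
2(w(W)-w(S))\le2w(W\setminus D)&\le\sum_{l\ge1}w(W_l\setminus D)\\
&=\sum_{i}w(T_i\setminus D)\le\sum_iw(T_i),
\end{align*}
where the last step uses $w(T_i\cap D)\ge0$. In terms of $\Psi$ this reads
\[
\frac{\Psi(W)}{\Psi(S)}\le\Lambda^{-y/(2k)}\prod_i\Psi(F_i)^{1/2},
\qquad\text{where } y:=\sum_iv_{F_i}-2(v_W-v_S).
\]
A vertex of $W$ that lies in $l$ of the $T_i$ contributes $l$ to $y$ if it is in $S$, and $l-2\ge0$ otherwise. So a special vertex contributes at least $l/3$. Every $T_i$ has a special vertex, and hence $y\ge j/3$. This proves~\eqref{eq:key}.

Describe a tuple by injections of the vertex sets of $F_1,\dots,F_j$ into $K_N$. Its \emph{shape} records which of these at most $kj$ vertices coincide with one another and with which vertices of $S$. There are at most $(kj+k+1)^{kj}$ shapes, and each is realized by at most $N^{v_W-v_S}$ tuples. Now sum~\eqref{eq:term}, apply~\eqref{eq:key} and divide by $\prod_i\sigma_{F_i}$. Since $\sigma_F^2=\Theta(\Psi(F))$, the proposition follows.
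\end{proof}

Let $R:=U^2$, and let $j_0$ be the least even integer with $j_0\ge R^2$. For $\zeta\in\mathbb C^d$ define the entire function
\[
\psi(\zeta):=\exp\bigg(\sum_{j=1}^{j_0}\frac1{j!}\sum_{F_1,\dots,F_j\in\cA}\kappa_S(Z_{F_1},\dots,Z_{F_j})\,\zeta_{F_1}\cdots\zeta_{F_j}\bigg).
\]
By~\eqref{eq:U} we have $C_1dRj_0^{k+1}\Lambda^{-1/(6k)}\le\epsilon$. So Proposition~\ref{prop:cum} gives
\begin{equation}\label{eq:psi}
\psi(\zeta)=(1+O(\epsilon))\,e^{\zeta\cdot\zeta/2}\qquad\text{for }|\zeta|\le R.
\end{equation}
For $t\in\R^d$ let $m_j(t)$ be the $j$th Taylor coefficient of $s\mapsto\psi(st)$. If $j\le j_0$ then $m_j(t)=\E_S(t\cdot Z)^j/j!$. By~\eqref{eq:psi} and Cauchy's estimate, for every $j$ and every $0<\tau\le R$,
\[
|m_j(t)|\le2e^{\tau^2/2}(|t|/\tau)^j .
\]
We use this twice. Taking $t$ to be a coordinate vector, $j=2q$ and $\tau=\sqrt{2q}$, we get
\begin{equation}\label{eq:mom}
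\E_SZ_F^{2q}\le2(6q)^q\qquad\text{for $F\in\cA$ and integers }1\le q\le R^2/2.
\end{equation}
Taking $\tau=R$ and applying Taylor's theorem to $e^{\ii t\cdot Z}$, we get for $|t|\le R/3$ that
\begin{equation}\label{eq:cf}
|\E_Se^{\ii t\cdot Z}-\psi(\ii t)|\le m_{j_0}(t)+\sum_{j\ge j_0}|m_j(t)|=O(e^{-R^2/2}).
\end{equation}

Let $\cQ$ be a cube of side $2U^{3/2}$, centred at the origin, with one axis parallel to $z$. Its points satisfy $|t|\le R/3$. Points outside it satisfy $\|t-u\|_\infty\ge U$, because $\|u\|_\infty\le2U$. By~\eqref{eq:h}, \eqref{eq:small} and~\eqref{eq:cf},
\[
\E_Sh_u(Z)-\E h_u(g)=\int_\cQ\rho(t-u)\,e^{-\ii t\cdot z}\big(\psi(\ii t)-e^{-t\cdot t/2}\big)\,dt+O(e^{-\lambda^3}).
\]
The integrand is entire in $t$. Let $t\in\cQ$ and $0\le s\le1$. Since $|z|\le\lambda$, we have $|\rho(t-\ii sz-u)|\le1$. So by~\eqref{eq:psi}, the value of the integrand at $t-\ii sz$ is
\[
O\Big(\epsilon\exp\big(-|t|^2/2-(s-s^2/2)|z|^2\big)\Big).
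\]
Apply Cauchy's theorem in the coordinate parallel to $z$ to move the integral from $\cQ$ to $\cQ-\ii z$. On the two connecting faces $|t|\ge U^{3/2}$, so they contribute $O(e^{-\lambda^3})$. The integral over $\cQ-\ii z$ is $O(\epsilon e^{-|z|^2/2})$. In view of~\eqref{eq:small}, this proves the first statement.

\subsection{Second statement}

Let $\theta_F:=u_F/\sigma_F$, so that $|\theta_F|\le4$, and let $f:=u\cdot Z=\sum_{F\in\cA}\theta_F\gamma_F$. The plan is to single out a number of edges $j$, remove the terms of $f$ with fewer than $j$ edges by decoupling, and arrange that the terms with more than $j$ edges are negligible. The terms with exactly $j$ edges will split into independent pieces because the graphs in $\cF$ are connected.

Let $j$ be the largest integer for which some $F^*\in\cA$ with $j$ edges satisfies $|u_{F^*}|\ge U^{a^{j-1}}$. Such an integer exists because $\|u\|_\infty\ge U$. With $K:=U^{a^j}$ we have
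\begin{equation}\label{eq:K}
|u_{F^*}|\ge K^{1/a},\qquad |u_F|<K\ \text{ if }e_F>j,\qquad U^{a^\ell}\le K\le U^a.
\end{equation}

Let $\Gamma:=G(N,2p)$. Give each edge $e$ of $\Gamma$ an independent uniform sign $\xi_e$, and realize $G$ as the set of edges with sign $+1$. Given $\Gamma$, the function $f$ is a polynomial of degree at most $\ell$ in the signs.

Let $b:=\lceil K\rceil$ and $s:=\lceil K^{\ell+5}\rceil$. Before exposing $\Gamma$, fix $sb$ disjoint sets of $N':=\lfloor N/(sb)\rfloor$ vertices, called \emph{parts}, and arrange them in $s$ \emph{groups} of $b$ parts each. By~\eqref{eq:U} and~\eqref{eq:K}, $N'$ is large and $(N'/N)^k\ge K^{-1/a}$.

\begin{proposition}\label{prop:good}
With probability $1-\exp(-\Omega(K^{1/k}))$, the graph $\Gamma$ has the following properties.
\begin{itemize}
\item[(i)] Every part spans at least $\ell^\ell/\theta_{F^*}^2$ copies of $F^*$.
\item[(ii)] There are at most $K$ copies of each minimal rare graph.
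\item[(iii)] $\E(Z_F^2\mid\Gamma)\le K^2$ for every $F\in\cA$.
\end{itemize}
\end{proposition}

\begin{proof}
The expected number $\mu$ of copies of $F^*$ in a given part is $\Omega(\Psi(F^*)K^{-1/a})$. By~\eqref{eq:K}, $\theta_{F^*}^2\mu=\Omega(K^{1/a})$, which exceeds $2\ell^\ell$. Every subgraph $J$ of $F^*$ with an edge satisfies $(N')^{v_J}p^{e_J}\ge\Lambda/U\ge\sqrt\Lambda$. Classifying pairs of copies by their intersection, we get $\overline\Delta=O(\mu^2/\sqrt\Lambda)$. By Janson's inequality, (i) fails with probability at most $sb\exp(-\Omega(\sqrt\Lambda))\le e^{-K}$.

Let $Y$ count the copies in $\Gamma$ of a minimal rare graph $M$, and let $q$ be a positive integer. Condition on the presence of fewer than $q$ given copies. Classify the copies of $M$ by the subgraph $J\subseteq M$ in which they meet the union of the given ones. By~\eqref{eq:min}, the conditional expectation of $Y$ is at most
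\[
\sum_{J\subseteq M}(kq)^k\,2^\ell\,\Psi(M)/\Psi(J)\le C_2q^k
\]
for a constant $C_2$. Hence $\E Y^q\le(C_2q^k)^q$. Markov's inequality with $q=\lfloor(K/(3C_2))^{1/k}\rfloor$ gives $\Pr(Y>K)\le3^{-q}$, which deals with~(ii).

For (iii) take $q=\lceil K\rceil$. By Markov's and Jensen's inequalities and~\eqref{eq:mom}, the probability that $\E(Z_F^2\mid\Gamma)>K^2$ is at most $K^{-2q}\E Z_F^{2q}\le e^{-K}$.
\end{proof}

Fix a graph $\Gamma$ with properties (i)--(iii). Until the last paragraph of this section, expectations and norms refer to the signs only.

We begin by choosing a group. A group \emph{owns} the edges of $\Gamma$ that lie inside one of its parts. By (ii), only $O(K)$ groups own an edge of a copy of a minimal rare graph in $\Gamma$. Discard these groups. At least $s/2$ groups remain, and $\cE$ does not depend on the signs of the edges that they own. Write
\[
f_+:=\sum_{F\in\cA,\ e_F>j}u_FZ_F=\sum_A\widehat f_+(A)\prod_{e\in A}\xi_e,
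\]
where $A$ runs over the sets of at most $\ell$ edges of $\Gamma$. By~\eqref{eq:K} and~(iii), $\sum_A\widehat f_+(A)^2=\|f_+\|_2^2\le d^2K^4$. Each $A$ contains edges owned by at most $\ell$ groups. So one of the remaining groups satisfies
\begin{equation}\label{eq:group}
\sum_{A\text{ contains an edge owned by the group}}\widehat f_+(A)^2\le\frac{2\ell d^2K^4}{s}=O(K^{-\ell-1}).
\end{equation}
Fix this group.

Next we choose the edges to decouple. Let $B$ be a set of edges of $\Gamma$, each coloured with one of the colours $1,\dots,j$. A copy $T\subseteq B$ of a graph $F\in\cA$ is \emph{rainbow} if it has exactly one edge of each colour; in that case write $\theta_T:=\theta_F$. Let $\xi'_e$ be new independent signs and let $\delta_e:=(\xi_e-\xi_e')/2$. Define
\[
L(B):=\sum_{T\subseteq B\text{ rainbow}}\theta_T\prod_{e\in T}\delta_e,
\qquad
\nu(B):=\sum_{T\subseteq B\text{ rainbow}}\theta_T^2 .
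\]
Exchanging $\xi$ and $\xi'$ on the edges of colour $1$ changes the sign of $L(B)$. So $\E e^{\ii L(B)}=\E\cos L(B)$.

\begin{proposition}\label{prop:block}
There is a constant $0<\beta<1$ such that every part contains a coloured set $B$ of edges of $\Gamma$ with $0\le\E e^{\ii L(B)}\le1-\beta$.
\end{proposition}

\begin{proof}
Colour the edges of $\Gamma$ inside the part uniformly at random. A copy of $F^*$ becomes rainbow with probability at least $\ell^{-\ell}$. By (i), some colouring has $\nu\ge1$. Fix it, let $\nu_0:=9^{-\ell}$, and let $B$ be an inclusion-minimal set of these edges with $\nu(B)\ge\nu_0$. Write $L:=L(B)$.

If $|B|=j$, then $B$ is a single rainbow copy $T$ with $3^{-\ell}\le|\theta_T|\le4$. In this case $\E\cos L=1-2^{-j}(1-\cos\theta_T)$, which is as required.

If $|B|>j$, then minimality gives
\[
(|B|-j)\,\nu(B)=\sum_{e\in B}\nu(B\setminus\{e\})<|B|\,\nu_0,
\]
and so $\nu(B)\le(j+1)\nu_0$. As $\E L^2=2^{-j}\nu(B)$, we have $2^{-\ell}\nu_0\le\E L^2\le\nu_0$. Bonami's inequality gives $\E L^4\le9^\ell(\E L^2)^2\le\E L^2$. Hence
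\[
0\le1-\frac{\E L^2}2\le\E\cos L\le1-\frac{\E L^2}2+\frac{\E L^4}{24}\le1-\frac{2^{-\ell}\nu_0}4.\qedhere
\]
\end{proof}

Let $B_1,\dots,B_b$ be the sets that Proposition~\ref{prop:block} provides in the $b$ parts of the chosen group. Let $B$ be their union, and let $L_i:=L(B_i)$. We apply~\eqref{eq:dec}, with $\omega_1,\dots,\omega_j$ being the signs on the colour classes of $B$ and $\omega_0$ being all the other signs. The event $\cE$ depends only on $\omega_0$.

We have $\Delta\chi_T=0$ unless $T$ has an edge of every colour. If $T$ is rainbow, then $\Delta\chi_T=\prod_{e\in T}\delta_e$. A rainbow copy is connected and the sets $B_i$ are vertex-disjoint, so it lies in a single $B_i$. Therefore, with $L:=L_1+\dots+L_b$ and $Y:=\Delta f_+$,
\begin{equation}\label{eq:split}
|\E(\one_\cE\,e^{\ii f})|^{2^j}\le\E e^{\ii(L+Y)} .
\end{equation}
The variables $L_i$ depend on disjoint sets of signs. The polynomial $Y$ has degree at most $\ell$. Since $\Delta$ annihilates the monomials that avoid $B$, it follows from~\eqref{eq:group} that $\|Y\|_2^2=O(K^{-\ell-1})$, and so $\|Y\|_2^2\le b^{-\ell}$. By Bonami's inequality,
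\begin{equation}\label{eq:Y}
\|Y\|_b\le1.
\end{equation}

We show that $e^{\ii L}$ is almost orthogonal to all polynomials of low degree. Let $\mu_i:=\E e^{\ii L_i}$, so that $\|e^{\ii L_i}-\mu_i\|_2^2=1-\mu_i^2$. Expand
\[
e^{\ii L}=\sum_{I\subseteq\{1,\dots,b\}}H_I,\qquad H_I:=\prod_{i\in I}(e^{\ii L_i}-\mu_i)\prod_{i\notin I}\mu_i .
\]
The functions $H_I$ are orthogonal. A monomial of degree less than $|I|$ avoids the signs of some $B_i$ with $i\in I$, so it is orthogonal to $H_I$. Thus, if $P$ is a polynomial in the signs of degree at most $D:=\beta b/4$ and $\|P\|_2\le1$, then
\begin{align*}
|\E(e^{\ii L}P)|^2\le\sum_{|I|\le D}\|H_I\|_2^2
&\le2^D\prod_{i=1}^b\Big(\mu_i^2+\frac{1-\mu_i^2}2\Big)\\
&\le2^D(1-\beta/2)^b\le e^{-\beta b/4}.
\end{align*}
Let $l_0:=\lfloor D/\ell\rfloor$. By~\eqref{eq:Y}, this bound applies to $P=Y^l$ for every $l<l_0$, and $\E|Y|^{l_0}\le1$. Taylor's theorem applied to $e^{\ii Y}$ now gives
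\[
|\E e^{\ii(L+Y)}|\le\sum_{l<l_0}\frac{|\E(e^{\ii L}Y^l)|}{l!}+\frac{\E|Y|^{l_0}}{l_0!}\le3e^{-\beta b/8}+\frac1{l_0!}=e^{-\Omega(K)}.
\]

By~\eqref{eq:split}, we have $|\E(\one_\cE e^{\ii f}\mid\Gamma)|\le e^{-\Omega(K)}$ for every $\Gamma$ with properties (i)--(iii). Averaging over $\Gamma$ and using Proposition~\ref{prop:good} and~\eqref{eq:K}, we obtain
\[
|\E(\one_\cE\,e^{\ii u\cdot Z})|\le\exp(-K^{1/(2k)})\le\exp(-U^{a^\ell/(2k)})=e^{-\lambda^3}.
\]
This is the second statement.

\section{Proof of Theorem~\ref{thm:app}}\label{sec:4}

Fix $\delta>0$ smaller than $|v_F-\alpha e_F|$ for every $F\in\cF$, and let $\Lambda:=N^\delta$. For large $N$, each $F\in\cF$ satisfies $\Psi(F)\ge\Lambda$ or $\Psi(F)\le1/\Lambda$, according to the sign of $v_F-\alpha e_F$. Hence $(N,p,\Lambda)$ is separated, and the abundant graphs are the members of the set $\cA$ in the statement. The single edge is among them because $\alpha<r$. Let $\lambda:=\Lambda^c$ as before, and let $c_1:=\delta c/2$.

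We prove (a). Let $x\in\cL$. By induction on the number of edges, $\widetilde X=x$ exactly when $|g_F-z_F(x)|\le1/(2\sigma_F)$ for all $F\in\cA$, up to an event of probability zero. Recall that $\sigma_F=\Omega(\sqrt\Lambda)$. So if $|z(x)|\le\lambda$, then
\[
\Pr(\widetilde X=x)=\big(1+O(\lambda/\sqrt\Lambda)\big)\prod_{F\in\cA}\frac{\varphi(z_F(x))}{\sigma_F}.
\]
Comparing this with Theorem~\ref{thm:main}, we get for these $x$ that
\begin{equation}\label{eq:ratio}
\Pr(X=x)=(1+O(1/\lambda))\Pr(\widetilde X=x).
\end{equation}
The remaining vectors carry little mass. By~\eqref{eq:mom} with $q=\lfloor\lambda^2/(18d)\rfloor$ and Markov's inequality,
\[
\Pr(|z(X)|>\lambda)\le2d\,(6qd/\lambda^2)^q=e^{-\Omega(\lambda^2)}.
\]
A bound of the same form holds for $\widetilde X$, because $|z_F(\widetilde X)-g_F|\le1/(2\sigma_F)$. Summing~\eqref{eq:ratio} over the vectors in $\cS$ with $|z(x)|\le\lambda$ gives
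\[
|\Pr(X\in\cS)-\Pr(\widetilde X\in\cS)|\le O(1/\lambda)\Pr(\widetilde X\in\cS)+e^{-\Omega(\lambda^2)}.
\]
Also $\Pr(X\notin\cL)=O(1/\Lambda)$ by~\eqref{eq:min}. As $\lambda=N^{2c_1}$, both assertions of (a) follow.

We prove (b). Let $n:=\binom Nr$. Every graph whose vector of counts is $x$ has $m$ edges, so it equals $G$ with probability $p^m(1-p)^{n-m}$. Since $m=pn$ and $p\le1/2$, Stirling's formula gives
\[
\binom nm p^m(1-p)^{n-m}=(1+O(1/m))\,\frac{\varphi(0)}{\sqrt{np(1-p)}}.
\]
When $F$ is the single edge, $z_F(x)=0$ and $\sigma_F^2=np(1-p)$. Thus the last fraction is the factor that this graph contributes in Theorem~\ref{thm:main}. Dividing the formula of that theorem by $p^m(1-p)^{n-m}$ and using $m=\Omega(\Lambda)$, we obtain (b).

\end{document}
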